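\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\su}{\mathcal{SU}_C(2)}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
\LARGE{Conic bundles degenerating on the Kummer variety\\ in every genus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
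\end{center}

\begin{abstract}
\noindent Let $C$ be a curve of genus $g\geq 2$ and $L$ any line bundle of degree $g$ on $C$. We study the classifying map $\pr Ext^1(L,L^{-1})\cong\pr^{3g-2}\dashrightarrow\su$, which Bolognesi resolved into a conic bundle for $g=2$ and $L=\omega_C$. We prove that, after blowing up $C$ and performing the $g-2$ flips of Thaddeus, every flattening of this map is a conic bundle whose discriminant maps onto the Kummer variety. This fails for each of the earlier models in the chain of flips. For $g\geq 3$ the total space can be chosen smooth if and only if no divisor of $|L^2|$ is contained in twice a canonical divisor. In that case we describe the base and show that the discriminant is normal and irreducible.
\end{abstract}

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, with canonical bundle $\omega$. We write $\su$ for the moduli space of semi-stable rank 2 bundles with trivial determinant, and $K^0\subset\su$ for the Kummer variety of non-stable classes. Given a line bundle $L$ of degree $g$, taking the middle term of an extension defines the classifying map
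$$\varphi:\pr_L:=\pr Ext^1(L,L^{-1})\cong\pr^{3g-2}\dashrightarrow\su .$$
This is the only degree for which $\varphi$ is dominant with one-dimensional general fiber.

For $g=2$ and $L=\omega$, Bolognesi \cite{Bol} showed that blowing up turns $\varphi$ into a conic bundle. Its base is the blow-up of $\su\cong\pr^3$ at a node of $K^0$, and its singular fibers lie over $K^0$. In higher genus and for general $L$, Alzati and Bolognesi \cite{AB} proved that the general fiber is a rational normal curve through $2g$ points of $C$. They also found fibers of excess dimension, both over $K^0$ and over the locus $h^0(E\otimes L)\geq 3$. The hyperelliptic case is treated in \cite{BV}, and higher rank in \cite{BB}. These works describe $\su$ birationally. Our aim is to find the flat models of $\varphi$, for all $C$ and $L$. By a \emph{conic bundle} we always mean a flat projective morphism all of whose fibers are plane conics.

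Thaddeus \cite{Tha} constructed smooth projective varieties
$$\pr_L=M_0\longleftarrow M_1=Bl_C\pr_L\dashrightarrow M_2\dashrightarrow\cdots\dashrightarrow M_{g-1}=:M\lra\su,$$
where the dashed arrows are flips and the last arrow is a morphism extending $\varphi$. In Section 1 we show that only the last model can be dominated by a conic bundle. In particular, for $g\geq3$ blow-ups of $\pr_L$ never suffice.

\begin{thm}\label{flips}
Let $X'\to Y'$ be a flat morphism of projective varieties, identified with $\varphi$ by a birational morphism $X'\to M_i$ and a birational map $Y'\dashrightarrow\su$. Then some fiber has at least $2g-2\max(i,1)$ irreducible components.
\end{thm}

A \emph{flattening} is a birational morphism $Y'\to\su$, with $Y'$ normal and projective, such that the closure $X'\subset M\times Y'$ of the graph of $M\dashrightarrow Y'$ is flat over $Y'$. The main theorem is proved in Section 2.

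\begin{thm}\label{main}
For every $C$ and every $L$ there is a flattening $X\to Y$ of which all the others are pull-backs. It is a conic bundle, and the image in $\su$ of its discriminant $\Delta$ is the Kummer variety $K^0$.
\end{thm}

We construct $Y$ from the moduli space $B$ of pencils of sections of $E\otimes L$. This is a birational modification of $\su$ which plays the role of the blow-up of $\pr^3$. In Section 3 we show that smoothness is governed by the following condition:
\begin{equation}\tag{$*$}
\text{there are no } N\in|L^2| \text{ and } 0\neq\alpha\in H^0(C,\omega)\text{ with } N\leq 2\dv\alpha .
\end{equation}
On every curve, $(*)$ fails exactly on a non-empty closed subset of $\Pic^g(C)$ of dimension at most $g-1$, because the pairs $(N,\dv\alpha)$ with $\deg N=2g$ and $N\le 2\dv\alpha$ form a finite cover of $|\omega|$.

\begin{thm}\label{smooth}
\begin{enumerate}
\item[(a)] Assume $(*)$. The non-stable locus $\tilde K\subset B$ maps birationally onto $K^0$, and $Y$ is obtained from $B$ by blowing up $\tilde K$ and then $2^{2g}$ disjoint Grassmannians $Gr(3,g)$ (empty if $g=2$). The discriminant $\Delta$ is a normal irreducible divisor, with general fiber $\pr^{g-2}\times\pr^{g-2}$ over $\tilde K$. The locus of double lines is $Sing(\Delta)$, and has one component over each $2$-torsion point of $K^0$. The varieties $X$ and $Y$ are smooth over a neighborhood of $\Delta$, and everywhere if $C$ is Petri general.
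\item[(b)] For any curve of genus $g\geq3$, there is a flattening with smooth total space if and only if $(*)$ holds.
\end{enumerate}
\end{thm}

In genus 2, condition $(*)$ means $L^2\not\cong\omega^2$. The next statement shows that the situation of \cite{Bol} is the only one, in any genus, in which $(*)$ fails and $X$ is still smooth.

\begin{thm}\label{two}
Let $g=2$ and $o=[L\omega^{-1}\oplus\omega L^{-1}]\in K^0$. Then $Y=Bl_o\pr^3$ and $X$ is smooth. The discriminant is the strict transform of $K^0$, together with the exceptional plane if $L^2\cong\omega^2$.
\end{thm}

The use of conics to desingularize $\su$ is due to Narasimhan and Ramanan \cite{NR78}. The local model of Section 2.1 is a Lie algebra version of their construction and of that of Seshadri and Nori \cite{Ses}; see \cite{KL,CCK} for the relation between the two. The conics of \cite{NR78} lie in the Hecke correspondence, which is a $\pr^1$-fibration over the whole stable locus. The fibers of $M$ also jump with $h^0$, and this is the source of both the space $B$ and condition $(*)$. The description of bundles by elementary transformations of $\OO^{\oplus2}$ is taken from \cite{AB,BB}, and the degeneration in Theorem \ref{flips} is one of those studied by Kapranov \cite{Kap}.

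\section{The classifying map}

\subsection{Preliminaries on pairs and pencils}

We put $\Lambda=L^2$ and twist by $L$. Thus from now on $\su$ parametrizes bundles $E$ of determinant $\Lambda$, and a point of $\pr_L$ is an extension $0\to\OO\to E\to\Lambda\to0$. We have $\chi(E)=2$, and $h^0(E)=2$ for general $E$.

We recall from \cite{Tha} that $M_i$ is the fine moduli space of pairs $(E,s)$, with $0\neq s\in H^0(E)$, such that the line subbundle generated by $s$ has degree $\leq i$ and all line subbundles have degree $\leq 2g-1-i$. An automorphism of $E$ preserving the line $\CC s$ is then a scalar. In particular $(E,s)\in M$ if and only if $E$ is semi-stable and $s$ lies in no line subbundle of degree $g$.

A \emph{pencil} is a pair $(E,V)$, where $E$ has rank 2 and degree $2g$, and $V\subset H^0(E)$ has dimension 2. It is \emph{semi-stable} if $E$ is semi-stable and no line subbundle of degree $g$ contains $V$. It is \emph{stable} if moreover no such subbundle contains a non-zero element of $V$. These are the stability conditions for coherent systems with small parameter, so there is a projective GIT moduli space $\hat B$ of semi-stable pencils \cite{KN,LP}. Its non-stable points are the classes $b(D_1,D_2)$ of $\OO(D_1)\oplus\OO(D_2)$ with its two tautological sections, where $\{D_1,D_2\}$ is an unordered pair of effective divisors of degree $g$.

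Let $s_1,s_2$ be a basis of $V$. We call the pencil \emph{degenerate} if $s_1\wedge s_2=0$, that is, if $V\subset H^0(A)$ for a line subbundle $A$. A semi-stable degenerate pencil has $\deg A<g$, and is therefore stable. A non-degenerate pencil has a divisor $N=\dv(s_1\wedge s_2)$ of degree $2g$.

It follows that semi-stable triples $(E,s_1,s_2)$ have no non-trivial automorphisms. Their moduli space $\hat Z$ is a frame bundle over the stack of semi-stable pencils. Hence it is a scheme, affine over $\hat B$, and $\hat B=\hat Z/\!\!/G$ with $G=PGL_2$ (see \cite{Alp}). Over the stable locus $\hat B^s$ it is a principal $G$-bundle. Through the inclusion $E^*\subset\OO^{\oplus2}$, the non-degenerate part of $\hat Z$ is open in the Quot scheme of length $2g$ quotients of $\OO^{\oplus 2}$.

A hat will always mean that the determinant varies. We write $Z$, $B$, $B^s$ for the fibers over $\Lambda\in\Pic^{2g}(C)$. The morphism $B\to\su$ is an isomorphism over the stable bundles with $h^0=2$.

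\begin{lem}\label{irr}
The scheme $Z$ is an irreducible local complete intersection of dimension $3g$. Its degenerate locus has codimension at least $3$.
\end{lem}

\pf Locally on the stack of bundles with determinant isomorphic to $\Lambda$, which is smooth of dimension $3g-4$, the cohomology of $E$ is computed by a map of vector bundles $K_0\to K_1$ with $\rk K_0-\rk K_1=2$. So $Z$ is locally defined by $2\rk K_1$ equations in the total space of $K_0^{\oplus2}$, and all its components have dimension $\geq 3g$.

A degenerate pencil is given by a $g^1_a$ on $C$, with $2\leq a\leq g-1$, and a point of $\pr Ext^1(\Lambda A^{-1},A)=\pr^{3g-2a-2}$. Martens' theorem $\dim W^r_a\leq a-2r$ \cite[IV.5]{ACGH} gives $\dim G^1_a\leq a-2$. Hence the degenerate locus of $Z$ has dimension at most $(3g-a-4)+3\leq 3g-3$.

The non-degenerate locus maps to $|\Lambda|=\pr^g$. The subsheaves $E^*\subset\OO^{\oplus2}$ with given divisor $N$ are obtained by $2g$ successive elementary transformations, so they form the image of a tower of $2g$ $\pr^1$-bundles. The non-empty fibers are therefore irreducible of dimension $\leq 2g$. Thus every component of $Z$ dominates $|\Lambda|$ and contains the general fiber. \fin

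\subsection{The limits of the fibers}

\noindent\textit{Proof of Theorem \ref{flips}:} Let $N=p_1+\dots+p_{2g}\in|\Lambda|$ be general, hence reduced. For $c\in(\pr^1)^{2g}$ let $(E_c,s_1,s_2)$ be the triple with divisor $N$ such that $s_2-c_ks_1$ vanishes at $p_k$. For $c_k=\infty$ this means $s_1(p_k)=0$. For $x\in\CC$ different from all the $c_k$, the pair $m(c,x)=(E_c,s_2-xs_1)$ is an extension of $\Lambda$ by $\OO$. It does not change when $c$ and $x$ are multiplied by the same scalar.

Let $\epsilon_k\in H^1(\Lambda^{-1})$ be the images of the standard basis under the coboundary $H^0(\OO_N)\to H^1(\OO(-N))$. The only relation among them is $\sum\epsilon_k=0$. The section $s_1$ lifts the equation of $N$, and at $p_k$ it equals $(s_2-xs_1)/(c_k-x)$. So the extension class of $m(c,x)$ is, up to sign,
$$\sum_k\frac{\epsilon_k}{x-c_k}.$$

Take $c_k(t)=\gamma_kt^k$ with general $\gamma_k$. By Lemma \ref{irr}, $E_{c(1)}$ is a general point of $\su$. Hence $t\mapsto E_{c(t)}$ lifts to a morphism $\Aff^1\to Y'$, and for general $t$ the image in $M_i$ of the fiber $X'_t$ contains the pairs $m(c(t),x)$.

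Fix $j$ with $\max(i,1)<j\leq 2g-\max(i,1)$. As $t\to0$, the configuration $c(t)/c_j(t)$ tends to $c^j=(\infty,\dots,\infty,1,0,\dots,0)$, with $1$ in position $j$. In $E_{c^j}$ the sections $s_1$ and $s_2$ generate subbundles of degrees $j-1$ and $2g-j$. Any other line subbundle maps non-trivially to both quotients, so it has degree at most $\min(2g-j+1,j)\leq g$. Therefore $m(c^j,x)\in M_i$ for $x\neq 0,1$, and by properness these pairs lie in the image of $X'_0$.

Their extension classes fill an open subset of the line spanned by $\epsilon_j$ and $\sum_{k>j}\epsilon_k$. Different values of $j$ give different lines, so the curve $X'_0$ has a different component for each $j$. \fin

\section{The conic bundle}

\subsection{A local model}

Let $\g=\mathfrak{sl}_2$ and $\kappa(a,b)=\frac12 Tr(ab)$. We have
\begin{equation}\label{triple}
[a,[b,c]]=4\kappa(a,b)c-4\kappa(a,c)b .
\end{equation}
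We identify $\pr^1$ with the conic of nilpotent elements $\nu$ in $\pr(\g)$, and put
$$B_0=\g^g/\!\!/G,\qquad P_0=\operatorname{Proj}\bigoplus_k\big(\CC[\g^g]\otimes H^0(\pr^1,\OO(2k))\big)^G .$$
The invariants of vectors under $G=SO_3$ are generated by scalar products and determinants \cite{Wey}. So $\CC[B_0]$ is generated by the $\kappa(a_i,a_j)$ and $\kappa([a_i,a_j],a_k)$. Likewise the forms $\kappa(a_i,\nu)$ and $\kappa([a_i,a_j],\nu)$ embed $P_0$ in $\pr^r\times B_0$, where $r+1=g(g+1)/2$.

Let $B_0^s$ be the locus of tuples generating the Lie algebra $\g$. Over it the fibers of $P_0$ are smooth conics. Its complement $\Sigma_0=\CC^g/\pm1$ consists of the classes of the tuples $a_i=diag(v_i,-v_i)$.

Let $U$ be a vector space with basis $x_1,x_2,x_3$. A form $q\in Sym^2U$ defines a Lie bracket on $U$ by $[x_1,x_2]=\partial q/\partial x_3$ and its cyclic permutations. We let $GL(U)$ act on $q$ through its action on brackets, that is, as on $Sym^2U\otimes\det U^*$. The orbits are classified by the rank of $q$, and rank 3 gives $\g$. Let $\kappa_q$ be one eighth of the Killing form. Its matrix is $-\frac14$ times the adjugate of the Hessian of $q$, and (\ref{triple}) holds for all $q$ by density. We will use two cases:
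\begin{align}
&q=2x_1x_2+\tfrac t2x_3^2,\quad a=\lambda x_1+\mu x_2+vx_3:\nonumber\\
&\hspace{4cm}\kappa_q(a,a)=v^2+t\lambda\mu;\label{rk2}\\
&q=\tfrac12x_3^2-2(k_{22}x_1^2-2k_{12}x_1x_2+k_{11}x_2^2),\quad a=\lambda x_1+\mu x_2:\nonumber\\
&\hspace{4cm}\kappa_q(a,a)=k_{11}\lambda^2+2k_{12}\lambda\mu+k_{22}\mu^2.\label{rk1}
\end{align}

Let $\Sq$ be the blow-up of $Sym^2U$ at the origin. Its points are pairs $(q,\Gamma)$, where $\Gamma\subset\pr(U^*)$ is a conic and $q$ is a multiple, possibly zero, of its equation. Let $R\subset\Sq\times U^g$ be the open set where the vectors $a_i$ and $[a_i,a_j]$ span $U$. These vectors embed $\pr(U^*)$, and hence $\Gamma$, in $\pr^r$. They also make $R$ a principal $GL(U)$-bundle over a variety
$$Y_0=R/GL(U),$$
which is smooth and irreducible of dimension $3g-3$. The functions $\kappa_q(a_i,a_j)$ and $\kappa_q([a_i,a_j],a_k)$ define a morphism $Y_0\to B_0$.

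\begin{prop}\label{model}
\begin{enumerate}
\item[(i)] The loci $\rk q=3$, $\rk q=2$ and $\rk q\leq1$ are the preimages of $B_0^s$, of $\Sigma_0\setminus\{0\}$ and of $0$. Over $B_0^s$ the map is an isomorphism, and over $\Sigma_0\setminus\{0\}$ its fibers are $\pr^{g-2}\times\pr^{g-2}$.
\item[(ii)] The map $Y_0\to\Hilb(\pr^r)\times B_0$ is an isomorphism onto the closure of $B_0^s$ in $\Hilb(P_0/B_0)$.
\item[(iii)] $Y_0$ is obtained from $B_0$ by blowing up the reduced subscheme $\Sigma_0$, and then a Grassmannian $Gr(3,g)$ lying over $0$. For $g=2$ we have $Y_0=B_0$.
\end{enumerate}
\end{prop}

\pf (i) By (\ref{triple}), the $a_i$ and $[a_i,a_j]$ span the subalgebra generated by the $a_i$. This identifies the rank 3 locus with $B_0^s$, and $\Gamma$ with the fiber of $P_0$. If $\rk q\leq 1$, then $\kappa_q=0$.

If $\rk q=2$, take $q=2x_1x_2$ and $a_i=\lambda_ix_1+\mu_ix_2+v_ix_3$. The image in $B_0$ is $\pm v\in\Sigma_0$. The $a_i$ generate $U$ if and only if $v\neq0$ and $\lambda,\mu\notin\CC v$. The automorphisms of the Lie algebra that leave $v$ unchanged rescale $\lambda$ and $\mu$ and add multiples of $v$ to them. So the fiber is $\pr(\CC^g/\CC v)\times\pr(\CC^g/\CC v)$.

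(ii) Over any base scheme, the embedded conic determines its plane, hence $U$ with its generators $a_i$ and $[a_i,a_j]$. By (\ref{triple}), the point of $B_0$ then determines all the brackets of these generators, hence $q$. So the map is a monomorphism.

To see that it is proper, take a point of $R$ over the fraction field of a discrete valuation ring, whose image in $B_0$ extends over the ring. By (\ref{triple}), the lattice spanned by the $a_i$ and $[a_i,a_j]$ is closed under the bracket. In a basis of this lattice $q$ is integral and $\Gamma$ has a limit, so the point of $Y_0$ extends. A proper monomorphism is a closed immersion, and $B_0^s$ is dense in $Y_0$.

(iii) Let $S_0$ be defined like $Y_0$, with $Sym^2U$ in place of $\Sq$. Then $Y_0$ is the blow-up of $S_0$ along $\{q=0\}=Gr(3,g)$. The argument of (ii) shows that $S_0$ is the closure of the graph of the map from $B_0^s$ to the Grassmannian of planes in $\pr^r$. So it is the blow-up of the ideal $I$ of Pl\"ucker coordinates $\kappa([a,a'],a'')$, where $a,a',a''$ run over the $a_i$ and $[a_i,a_j]$.

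This ideal vanishes on $\Sigma_0$. It contains the $\kappa([a_i,a_j],a_k)$ and, by (\ref{triple}), the $2\times2$ minors of $(\kappa(a_i,a_j))$. These generate the ideal of the Veronese cone $\Sigma_0$, so $I$ is that ideal. For $g=2$ it is principal. \fin

\subsection{The family of conics}

Let $SL_2$ act on the coordinates $(c_1,c_2)$ of $\pr^1$ in such a way that $s=c_1s_1+c_2s_2$ is invariant. We put
$$\hat P=\operatorname{Proj}_{\hat B}\bigoplus_k\big(\OO_{\hat Z}\otimes H^0(\pr^1,\OO(2k))\big)^G .$$
Over $\hat B^s$ this is a smooth conic bundle with fibers $\pr(V)$. Let $\hat Y$ be the schematic closure of $\hat B^s$ in $\Hilb(\hat P/\hat B)$, and $\hat X\to\hat Y$ the universal family.

Fix a non-stable point $b=b(D_1,D_2)$. Choose a rational function $z$ on $C$ which is regular, unramified and injective on the support of $D_1+D_2$. It identifies an analytic neighborhood $\Omega$ of this support with an open subset of $\CC$. Let $d_i(z)$ be the monic equation of $D_i$. We view $\Aff^g$ as the space of monic polynomials $u(z)$ of degree $g$, and a tuple $(a_i)$ as the polynomial $a(z)=\sum a_iz^{i-1}$.

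\begin{lem}\label{chart}
A neighborhood of $b$ in $\hat B$ has an \'etale map to $\Aff^g\times B_0$, along which $\hat Z$, $\hat P$ and $\hat Y$ are the pull-backs of $\Aff^g\times\g^g$, $\Aff^g\times P_0$ and $\Aff^g\times Y_0$. Near $b$ the divisor $N$ has equation
\begin{equation}\label{n}
n=u^2-\kappa(a,a),
\end{equation}
and the points $(u,\pm v)\in\Aff^g\times\Sigma_0$ correspond to the pairs of divisors with equations $u+v$ and $u-v$. In particular $\hat X\to\hat Y$ is a conic bundle.
\end{lem}

\pf Consider the quotients $T$ of $\OO e_1\oplus\OO e_2$ such that $z$ is regular on the support of $T$, and the $z^ie_j$ with $0\le i<g$ form a basis of $H^0(T)$. They make up an invariant open neighborhood of $T_0=\OO_{D_1}\oplus\OO_{D_2}$. Expressing $z^ge_1$ and $z^ge_2$ in this basis, we get a monic matrix polynomial
$$\Phi_T=u(z)Id+a(z),\qquad a_i\in\g,$$
whose cokernel is $z_*T$. The map $T\mapsto\Phi_T$ is equivariant and $\Phi_{T_0}=diag(d_1,d_2)$. It is \'etale at $T_0$, because taking the cokernel on $\Omega$ is a local analytic inverse.

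The orbits of $T_0$ in $\hat Z$ and of $\Phi_{T_0}$ are closed. They have the same stabilizer, namely a maximal torus if $D_1\neq D_2$ and $G$ otherwise. Under these hypotheses, Luna's fundamental lemma \cite{Lu} says that near $b$ the map of quotients is \'etale and $\hat Z$ is the pull-back of $\Aff^g\times\g^g$. The constructions of $\hat P$ and $\hat Y$ commute with \'etale base change, so Proposition \ref{model} applies. Finally $n=\det\Phi_T$. \fin

Let $P$ and $Y_\Lambda$ be the fibers of $\hat P$ and $\hat Y$ over $\Lambda$. We define $Y$ as the normalization of the closure $\bar Y$ of $B^s$ in $Y_\Lambda$, and $X\to Y$ as the pull-back of $\hat X$. By Lemma \ref{irr}, $Y$ is irreducible and $Y\to\su$ is birational. We also put
$$W=\{(D_1,D_2)\in C^{(g)}\times C^{(g)}\ |\ D_1+D_2\in|\Lambda|\}.$$
This scheme is finite over $|\Lambda|$.

\begin{lem}\label{closure}
Every point of $Y_\Lambda$ lying over $b(D_1,D_2)$, with $D_1\neq D_2$, belongs to $\bar Y$.
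\end{lem}

\pf Near such a point $\hat Y$ is smooth of dimension $4g-3$, so the components of $Y_\Lambda$ have dimension $\geq 3g-3$. The non-stable part of $Y_\Lambda$ has local dimension at most $\dim W+2(g-2)=3g-4$. \fin

\subsection{The embedding in the space of pairs}

We must now show that these conics lie in $M$, also over the bundles with $h^0(E)>2$.

\begin{prop}\label{embed}
Sending $(E,s_1,s_2,[c_1:c_2])$ to the pair $(E,s)$ induces a closed immersion $P\to M\times B$. The fiber of $P$ over $(E,s)\in M$, if non-empty, is $\pr(H^0(E)/\CC s)$.
\end{prop}

\pf The scheme $P$ is the good quotient of the semi-stable locus of $Z\times\pr^1$. Suppose that $s$ lies in a line subbundle $A$ of degree $g$. We may assume $s=s_1$. The $SL_2$-orbit in $Z\times\CC^2$ then contains the points $(E,t^{-1}s_1,ts_2)$, $c=(t,0)$. Take local frames of $E$ adapted to $A$ and rescale them by $diag(t,t^{-1})$. This shows that, as $t\to0$, the triple tends to $(A\oplus E/A,s_1,\bar s_2)\in Z$, while $c\to0$. So our point is unstable. Therefore on the semi-stable locus $(E,s)\in M$, and we get a morphism $P\to M$.

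Since automorphisms of $E$ preserving $\CC s$ are scalar, $G$ acts freely on the semi-stable locus, which is thus a principal bundle over $P$. Hence $P$ is open in the moduli space of flags $\CC s\subset V\subset H^0(E)$, and its fiber over $(E,s)$ is an open subscheme of $\pr(H^0(E)/\CC s)$. Being proper, this fiber is empty or the whole space. As $P$ is proper over $M$, it remains to prove that
$$\iota:\pr(H^0(E)/\CC s)\lra B,\qquad s'\mapsto(E,\langle s,s'\rangle),$$
is a closed immersion.

Write the determinant of the universal bundle on $C\times Z$ as $\Lambda\boxtimes\mathcal{L}$. For $p\in C$, the expression $s_1(p)\wedge s_2(p)$ is an invariant section of $\mathcal L$. These sections trivialize $\mathcal L$ over neighborhoods of the non-stable points of $B$, so $\mathcal L$ descends to $B$. Moreover $\iota^*\mathcal L=\OO(1)$. A base point free system of linear forms is complete. So it is enough to find, for each $s'\notin\CC s$, a section of $\mathcal L$ which is defined near the whole image of $\iota$ and does not vanish at $\iota(s')$. If $s\wedge s'\neq0$, we take $s_1(p)\wedge s_2(p)$ with $p$ general.

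Otherwise $s'=fs$ for a non-constant rational function $f$. Let $A$ be the subbundle generated by $s$, so that $\deg A\leq g-1$, and fix $p'$ with $s(p')\neq0$. For general $\xi\in\Pic^{-1}(C)$ we have
$$H^0(A\otimes\xi(p'))=0,\qquad H^0(E\otimes\xi)=H^1(E\otimes\xi)=0 .$$
The second assertion is Raynaud's theorem that semi-stable rank 2 bundles have a theta divisor \cite{Ray}. It holds for all the bundles over an open neighborhood of $[E]$ in $\su$. For these bundles and $p\neq p'$, fixing trivializations of $\xi(p')$ at $p$ and $p'$, we have the Szeg\H{o} kernel
$$\sigma:E_{p'}\cong H^0(E\otimes\xi(p'))\lra E_p .$$
It is functorial and defined in families. Hence
$$s_1(p)\wedge\sigma(s_2(p'))-s_2(p)\wedge\sigma(s_1(p'))$$
is a section of $\mathcal L$ near the image of $\iota$. Its value at $(s,fs)$ is
$$(f(p')-f(p))\ s(p)\wedge\sigma(s(p')).$$
The section of $E\otimes\xi(p')$ with value $s(p')$ does not lie in $A\otimes\xi(p')$, so this is non-zero for general $p$. \fin

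\begin{lem}\label{finite}
The resulting morphism $Y_\Lambda\to\Hilb(M)$ is finite.
\end{lem}

\pf Let $y\in\hat Y$ and $p\in C$. We claim that $s_1\wedge s_2$ vanishes at $p$ for the pencil under $y$ if and only if $\hat X_y$ contains a point with $s(p)=0$. The ``if'' part is clear, and so is the converse for stable pencils. In the non-stable case we use the chart of Lemma \ref{chart}, where the hypothesis reads $n(z(p))=0$. By (\ref{n}) we can preserve it, by adjusting $u$, while moving the point of $Y_0$ into $B_0^s$. The conclusion is a closed condition on $y$, so the claim follows.

Suppose now that a complete irreducible curve $T\subset Y_\Lambda$ parametrizes a constant conic $\Gamma\subset M$. By Proposition \ref{embed}, $T$ injects into $B$, and for any $(E,s)\in\Gamma$ its image lies in $\pr(H^0(E)/\CC s)$. For every $p$, the linear form $s(p)\wedge s'(p)$ vanishes somewhere on $T$. By the claim it then vanishes on all of $T$.

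So all the pencils parametrized by $T$ are degenerate, hence stable. They are of the form $(E,V)$ with $V\subset H^0(A)$, where $A$ is generated by $s$. But $\pr(V)\subset|A|$ is the set of zero divisors of the pairs in $\Gamma$. Thus $V$ is constant, a contradiction. \fin

\noindent\textit{Proof of Theorem \ref{main}:} By Proposition \ref{embed} the conic bundle $X$ is a closed subscheme of $M\times Y$. It is integral, being flat over $Y$ with integral generic fiber. Over a stable bundle $E$ with $h^0(E)=2$, its fiber is the fiber $\pr H^0(E)$ of $M$. So $X\to Y$ is a flattening.

By Lemma \ref{finite}, $Y$ is the normalization of the closure in $\Hilb(M)$ of the set of general fibers of $M\to\su$. The base of any flattening is normal and dominates this closure. Hence it maps to $Y$, and its family is the pull-back of $X$.

Singular conics occur only over non-stable pencils, so the image of $\Delta$ is contained in $K^0$. By Lemma \ref{closure} and Proposition \ref{model}(i), it contains $[\OO(D_1)\oplus\OO(D_2)]$ for all $(D_1,D_2)\in W$ with $D_1\neq D_2$. These points are dense in $K^0$. \fin

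\section{Smoothness and the discriminant}

\subsection{The general case}

We begin with the stable pencils. Recall that $C$ is Petri general if $H^0(A)\otimes H^0(\omega A^{-1})\to H^0(\omega)$ is injective for all line bundles $A$.

\begin{lem}\label{stable}
If $(*)$ holds, then $B^s$ is smooth at the non-degenerate pencils. It is smooth everywhere if moreover $C$ is Petri general. For $g=2$ it is smooth for every $L$.
\end{lem}

\pf The differential of the equations of $Z$ in Lemma \ref{irr} has the same cokernel as
$$H^1(End_0E)\lra H^1(E)^{\oplus2},\qquad\phi\mapsto(\phi s_1,\phi s_2).$$
By Serre duality, at a singular point there are $\psi_1,\psi_2\in Hom(E,\omega)$, not both zero, and $\alpha\in H^0(\omega)$ such that
$$s_1\psi_1+s_2\psi_2=\alpha\cdot Id_E .$$
If the pencil is non-degenerate, then $\alpha\neq0$ and $(s_1\wedge s_2)(\psi_1\wedge\psi_2)=\alpha^2$, which contradicts $(*)$. For $g=2$ there are no degenerate pencils, and the last equation makes $(\psi_1,\psi_2):E\to\omega^{\oplus2}$ an isomorphism by degree. The pencil is then $b(\dv\alpha,\dv\alpha)$, which is not stable.

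Suppose that $V\subset H^0(A)$ is degenerate, with base divisor $F$, and put $A'=A(-F)$. Then $\alpha=0$, and the base point free pencil trick gives $H^0(E^*\otimes\omega A'^{-1})\neq0$. On a Petri general curve we have $H^0(\omega A^{-1}A'^{-1})=0$ and $\deg A'\geq g/2+1$. The sequence $0\to A\Lambda^{-1}\to E^*\to A^{-1}\to0$ then yields an effective divisor $F'\in|\omega\Lambda^{-1}(F)|$. Since $\deg F'<\deg F<g/2$, there is an effective canonical divisor $H\geq F+F'$. The effective divisor $H+F-F'\leq 2H$ belongs to $|\Lambda|$, which contradicts $(*)$. \fin

Near a non-stable point we work on $\Aff^g\times R$, using Lemma \ref{chart}. A form $\alpha\in H^0(\omega)$ gives an invariant 1-form on $\Pic^{2g}(C)$. Its pull-back $\tilde\alpha$ by the determinant is the differential of the sum of the integrals of $\alpha$ up to the roots of $n$. Therefore
\begin{equation}\label{abel}
\tilde\alpha=-\Res\frac{\dot n}{n}\,\alpha,
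\end{equation}
where $\Res$ is the sum of the residues in $\Omega$ and a dot denotes the derivative along a tangent vector. We call a tangent vector \emph{vertical} if its image in $\Sq$ is zero.

\begin{lem}\label{vertical}
At a point over $b(D_1,D_2)$, the form $\tilde\alpha$ kills all vertical vectors if and only if $\alpha\in H^0(\omega(-D_1))\cap H^0(\omega(-D_2))$.
\end{lem}

\pf If $D_1\neq D_2$ then $\rk q=2$, and with $q$ fixed we have $n=(u+v)(u-v)$ by (\ref{rk2}). So $\dot n/n=\dot d_1/d_1+\dot d_2/d_2$, with $\dot d_1,\dot d_2$ arbitrary of degree $<g$. If $D_1=D_2$ then $\kappa_q=0$, and $\dot n/n=2\dot u/d_1$. In both cases we conclude by (\ref{abel}). \fin

\noindent\textit{Proof of Theorem \ref{smooth}(a):} By $(*)$, no non-zero $\alpha$ vanishes on both $D_1$ and $D_2$ when $(D_1,D_2)\in W$. Hence $W$ is smooth. The map $W\to\Pic^g(C)$ given by $\OO(D_1)$ has non-empty connected fibers $|A|\times|\Lambda A^{-1}|$, and the general one is a point. So $W$ is irreducible. By Lemma \ref{chart}, the reduced non-stable locus of $\hat B$ is the symmetric square of $C^{(g)}$. Its fiber over $\Lambda$ is therefore the variety $\tilde K=W/\mathfrak S_2$, which maps birationally onto $K^0$.

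Also by $(*)$, the square roots of $\Lambda$ are non-special. So $\tilde K$ has exactly $2^{2g}$ points of the form $b(D,D)$, one over each $2$-torsion point of $K^0$, and the map $D\mapsto\OO(2D)$ is \'etale at these divisors.

By Lemma \ref{vertical}, the map from $\Aff^g\times R$ to $\Pic^{2g}(C)\times\Sq$ is a submersion at all points over $\tilde K$. Thus, near these points, the $GL(U)$-bundle over $Y_\Lambda$ is smooth over $\Sq$, and hence over the space $\pr^5$ of conics. In particular $Y_\Lambda$ is smooth there and $B^s$ is dense in it. By Lemmas \ref{irr} and \ref{stable}, $B^s$ is a local complete intersection which is smooth in codimension 2. So it is normal, and $Y=Y_\Lambda$. The description by blow-ups now follows from Proposition \ref{model}(iii) by taking the strict transform of $B$. Indeed the centers restrict to $\tilde K$ and to $2^{2g}$ reduced Grassmannians.

The universal conic over $\pr^5$ is smooth. Its discriminant is a normal cubic hypersurface, singular exactly along the double lines. Hence $X$ is smooth over a neighborhood of $\Delta$, and $\Delta$ is normal with the stated singular locus. The locus $\rk q=2$ is dense in $\Delta$. By Proposition \ref{model}(i) it is proper over the complement in $\tilde K$ of the points $b(D,D)$, with fibers $\pr^{g-2}\times\pr^{g-2}$. So $\Delta$ is irreducible. Double lines occur only over the points $b(D,D)$, and over each of them they form a copy of the irreducible locus of double lines of $Y_0$. For Petri general curves, Lemma \ref{stable} gives smoothness everywhere. \fin

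\subsection{The special line bundles}

If $\nu$ is a singular point of the conic $\{q=0\}$, with $q\neq0$, we denote by $\theta_\nu$ the covector $\dot q(\nu)$ on $\Aff^g\times R$. It is defined up to a scalar.

\begin{prop}\label{bad}
Let $g\geq3$ and suppose that $(*)$ fails. Then there are a point $y\in\bar Y$ with $q\neq0$, a singular point $\nu$ of its conic and a form $\alpha$, such that $\tilde\alpha$ is a non-zero multiple of $\theta_\nu$ at $y$.
\end{prop}

\pf Let $N\in|\Lambda|$ with $N\leq2\dv\alpha$. Write $N=2N'+N''$ with $N''$ reduced, and divide $N''$ into two halves. This gives $N=D_1+D_2$ with $\deg D_i=g$ and $D_i\leq\dv\alpha$. At every point over $b(D_1,D_2)$, the form $\tilde\alpha$ kills the vertical vectors and those tangent to the $GL(U)$-orbit. So, when $q\neq0$, it comes from a covector on $Sym^2U$ conormal to the orbit of $q$.

\medskip
\noindent\emph{Case 1: $D_1\neq D_2$.} Take $q$ and $a$ as in (\ref{rk2}), with $t=0$, $u+v=d_1$, $u-v=d_2$, and $\lambda,\mu$ general polynomials of degree $<g$. This point lies in $\bar Y$ by Lemma \ref{closure}. The conormal space to the orbit of $q$ is spanned by $\theta_\nu$, where $\nu$ is the node. So we only need $\tilde\alpha\neq0$. We have
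$$\tilde\alpha(\partial_t)=\Res\frac{\lambda\mu}{n}\,\alpha .$$
The products $\lambda\mu$ span the polynomials of degree $\leq 2g-2$. For the residue pairing on $\CC[z]/(n)$, their orthogonal consists of the constants. If $\tilde\alpha(\partial_t)$ were always zero, then $\alpha/dz$ would be constant modulo $n$. This constant is zero, since $\alpha$ vanishes on $D_1$. We would get $N\leq\dv\alpha$, which is impossible by degree.

\medskip
\noindent\emph{Case 2: $D_1=D_2=D$.} Write $\dv\alpha=D+F$, so that $\deg F=g-2$ and $h^0(D)\geq2$.

Suppose first that $F$ is contained in every divisor of $|D|$. Then $|D-F|$ is a $g^1_2$ and $\Lambda=\omega(D-F)$. Choose distinct reduced divisors $p_k+p'_k$ of this $g^1_2$, for $1\leq k\leq g-1$. Their sum is a canonical divisor containing both
$$p_1+p_1'+p_2+\dots+p_{g-1}\qquad\text{and}\qquad p_1+p_1'+p'_2+\dots+p'_{g-1}.$$
These two divisors are distinct and their sum lies in $|\Lambda|$, so Case 1 applies.

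Otherwise, moving $D$ in $|D|$ and changing $\alpha$ accordingly, we may assume $F\not\leq D$. Let $d$ be the equation of $D$. The symmetric form
$$\beta(\lambda,\mu)=\Res\frac{\lambda\mu}{d^2}\,\alpha$$
on $\CC[z]/(d)$ has rank $g-\deg\min(D,F)\geq3$. Take $u=d$, and $q,a$ as in (\ref{rk1}) with $\lambda,\mu$ independent polynomials of degree $<g$. At $k_{ij}=0$, the $k_{ij}$ are coordinates transverse to the orbit of $q$, and by (\ref{n}) and (\ref{abel})
\begin{equation}\label{beta}
\tilde\alpha=\beta(\lambda,\lambda)\dot k_{11}+2\beta(\lambda,\mu)\dot k_{12}+\beta(\mu,\mu)\dot k_{22}.
\end{equation}

Choose a non-constant $f\in H^0(\OO(D))$, and write the monic equation of $D_t=D+\dv(1+tf)$ as $d+2t\lambda_t$. Then $\lambda:=\lambda_0$ satisfies $2\lambda\equiv f\cdot d$ modulo $d$. Hence $\lambda\neq0$, and the residue theorem gives
$$\beta(\lambda,\lambda)=\tfrac14\Res f^2\alpha=0.$$
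A quadratic form of rank $\geq3$ does not vanish on a hyperplane. So we can choose $\mu$ with $\beta(\lambda,\mu)=0\neq\beta(\mu,\mu)$. Now (\ref{beta}) is a non-zero multiple of $\theta_\nu=-2\dot k_{22}$, where $\nu=[1:0:0]$.

Finally, our point is the limit for $t\to0$ of the points
$$k_{11}=t^2,\quad k_{12}=k_{22}=0,\quad a=\lambda_tx_1+\mu x_2,\quad u=d+t\lambda_t .$$
These lie over $b(D_t,D)$, so they belong to $\bar Y$ by Lemma \ref{closure}. Hence so does their limit. \fin

\noindent\textit{Proof of Theorem \ref{smooth}(b):} If $(*)$ holds, take a projective resolution $Y'\to Y$ which is an isomorphism over the smooth locus. By part (a) it does not affect a neighborhood of $\Delta$, and $X\to Y$ is smooth outside $\Delta$. So $X\times_YY'$ is smooth, with the same discriminant.

Suppose that $(*)$ fails, and let $X'\to Y'$ be a flattening with $X'$ smooth. By flatness $Y'$ is smooth. By Theorem \ref{main}, $X'$ is the pull-back of $\hat X$ along a surjective morphism $Y'\to\bar Y$. Let $y'$ lie over the point $y$ of Proposition \ref{bad}, and lift the morphism near $y'$ to $\Aff^g\times R$. The determinant is constant on $Y'$, so $\tilde\alpha$ pulls back to zero, and hence so does $\theta_\nu$ at $y'$. Therefore the equation $q$ of $X'\subset Y'\times\pr^2$ has zero differential at $(y',\nu)$, a contradiction. \fin

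\subsection{Genus two}

\noindent\textit{Proof of Theorem \ref{two}:} By Proposition \ref{model}(iii) we have $Y_\Lambda=B$. Lemmas \ref{stable} and \ref{vertical} show, as above, that $B$ and the conic bundle over it are smooth, except possibly over the points $b(D,D)$ with $D=\dv\alpha$.

At such a point (\ref{beta}) applies, with $\lambda,\mu$ a basis of $\CC[z]/(d)$ and $\beta$ of rank 2. So $\tilde\alpha$ is non-zero and is not proportional to any $\theta_\nu$, since the latter correspond to symmetric forms of rank 1. If $\alpha'$ is independent of $\alpha$, then $\tilde\alpha'$ is non-zero on vertical vectors, whereas $\tilde\alpha$ and $\theta_\nu$ kill them. Thus $\tilde\alpha,\tilde\alpha',\theta_\nu$ are independent for every $\nu$ on the double line. Hence $Y=B$ and $X$ are smooth.

Under the isomorphism $\su\cong|2\Theta|=\pr^3$ of \cite{NR69}, the map $E\mapsto N=\{p\ |\ h^0(E(-p))\neq0\}$ restricts theta divisors to a copy of $C$ (see \cite{Bol,BB}). So it is a linear projection onto $|\Lambda|=\pr^2$. Its center is $o$, because $h^0(\omega(-p))\neq0$ for all $p$. Therefore $B\to\pr^3\times|\Lambda|$ is a birational morphism onto the graph $Bl_o\pr^3$ of this projection.

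By the proof of Lemma \ref{irr} and the finiteness of $W\to|\Lambda|$, the fibers of $B\to|\Lambda|$ are irreducible curves. If one of them were contracted in $\pr^3$, the rigidity lemma would contract the general one, contradicting birationality. So $B\to Bl_o\pr^3$ is finite, and it is an isomorphism by Zariski's main theorem.

The discriminant maps onto $K^0$. If $\Lambda\not\cong\omega^2$, it is irreducible by Theorem \ref{smooth}(a). If $\Lambda\cong\omega^2$, it also contains the image of $|\omega|\times|\omega|\subset W$, which is a surface lying over $o$. \fin

\begin{rem}
In the preprint \cite{Bol} the total space is written $Bl_S\pr^4$, where $S$ is a cubic cone. This variety is a $\pr^2$-bundle over $|\omega^2|$, and on each plane $\varphi$ is given by a pencil of conics. The base points of these pencils must also be resolved to obtain a morphism. This is done by $X$, which maps birationally onto $Bl_S\pr^4\subset\pr^4\times|\omega^2|$.
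\end{rem}

\end{document}
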